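\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\js}{\mathcal Z}
\newcommand{\proj}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\limone}{{\varprojlim}^1}
\newcommand{\ep}{\varepsilon}

\newtheorem*{mainthm}{Theorem I}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Cuntz classes in non-simple C$^*$-algebras]{Homotopy Groups of Cuntz Classes in Non-simple C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a nowhere scattered C$^*$-algebra of stable rank one, not assumed simple, unital, separable or $\js$-stable. We determine the weak homotopy type of every Cuntz class in $A$ and in $A\otimes\K$. It is that of an inverse limit of spaces of projections, taken over the quotients in which the class becomes compact. The homotopy groups are then given by a Milnor sequence in K-theory, and a class in $A\otimes\K$ is contractible exactly when it is soft. The description fails if either hypothesis is removed, and it fails for a stably finite $\js$-stable algebra.
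\end{abstract}
\maketitle

\section{Introduction}

Cuntz's comparison of positive elements (\cite{Cuntz}) extends Murray--von Neumann comparison to C$^*$-algebras with few projections. The resulting semigroup has been central to structure theory since Toms used it to separate simple nuclear algebras with the same Elliott invariant (\cite{TomsAnnals}). Each element of this semigroup is also a topological space. For $a\in(A\otimes\K)_+$ and for $a\in A_+$, respectively, put
\[
\langle a\rangle=\{b\in(A\otimes\K)_+ : b\sim a\},\qquad S_a=\{b\in A_+ : b\sim a\},
\]
where $\sim$ is Cuntz equivalence, and give these sets the norm topology.

Earlier work on these spaces concerns simple algebras. For the class of a projection, results of Zhang, Jiang and Hua (\cite{Zhang}, \cite{Jiang}, \cite{Hua}) identify the homotopy groups with K-groups under suitable regularity hypotheses. For non-compact classes, Toms proved that the homotopy groups vanish in certain algebras of real rank zero (\cite{TomsHigher}). Ouseph and Toms then showed that non-compact classes are contractible in every unital simple $\js$-stable algebra (\cite{OT1}). More recently they proved that every $S_a$ is path-connected when $A$ is unital, simple, separable and pure (\cite{OT2}).

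Without simplicity, these two behaviours are only the extremes. A non-compact class can become compact in many quotients, and there need not be a largest such quotient. We show that the projections found in these quotients account for all of the homotopy of the class.

Fix $a\in A_+$. For $n\ge1$ let $I_n$ be the closed ideal generated by $a(\frac1n-a)_+$, and let $\varphi_n:A\to A_n=A/I_n$ be the quotient map. The ideals $I_n$ decrease. The spectrum of $\varphi_n(a)$ misses $(0,\frac1n)$, so $\varphi_n(a)$ has a support projection $p_n\in A_n$. Set
\[
Q_n=p_nA_np_n,\qquad C_n=\overline{\operatorname{span}}\ p_nA_n(1-p_n)A_np_n .
\]
Each $Q_n$ is a unital (possibly zero) quotient of $\overline{aAa}$, and every unital quotient of $\overline{aAa}$ factors through some $Q_n$. Following \cite{TVsoft}, we call $a$ \emph{soft} if all $Q_n$ are zero. Let $\proj_n$ be the space of projections in $A_n$ that are Murray--von Neumann equivalent to $p_n$, and let
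\[
\proj_a=\varprojlim\proj_n .
\]
When the $p_n$ are finite, taking the support projections of the elements $\varphi_n(b)$ defines a continuous map $\sigma:S_a\to\proj_a$ (Lemma \ref{support}).

A C$^*$-algebra is \emph{nowhere scattered} if none of its hereditary subalgebras has a nonzero finite-dimensional representation (\cite{TVnowhere}). This holds for all $\js$-stable algebras and all simple non-elementary algebras. Our main result is as follows.

\begin{mainthm}
Let $A$ be a nowhere scattered C$^*$-algebra of stable rank one. For every $a\in A_+$, the map $\sigma:S_a\to\proj_a$ is a weak homotopy equivalence. If $a$ is soft, then $S_a$ is contractible. The same holds for $\langle a\rangle$ when $a\in(A\otimes\K)_+$, with $\proj_a$ formed in $A\otimes\K$.
\end{mainthm}

This leads to a formula for the homotopy groups of every class.

\begin{cor}\label{groups}
Let $A$ be as in Theorem I and let $a\in A_+$. Then $S_a$ is path-connected. For even $k\ge2$ we have $\pi_k(S_a)\cong\varprojlim K_0(C_n)$, and for odd $k$ there is an exact sequence
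\[
0\longrightarrow\limone K_0(C_n)\longrightarrow\pi_k(S_a)\longrightarrow\varprojlim K_1(C_n)\longrightarrow0 .
\]
For $a\in(A\otimes\K)_+$ the same statements hold for $\langle a\rangle$, with $Q_n$ in place of $C_n$. Moreover,
\[
\langle a\rangle\text{ is contractible}\iff\pi_2(\langle a\rangle)=0\iff a\text{ is soft}.
\]
\end{cor}

A unital simple algebra that is $\js$-stable, or separable and pure, either has stable rank one or is purely infinite (\cite{Rordam}, \cite{Lin}). In the second case its Cuntz classes are convex. Since an element of a simple algebra is soft whenever its class is non-compact, the main theorems of \cite{OT1} and \cite{OT2} follow. The principal new content concerns classes that are neither compact nor soft. For these the $\limone$ term can be nonzero, and the homotopy groups can be uncountable even when $A$ is separable (Remark \ref{lim1}).

It is natural to hope that the description by $\sigma$ holds in all stably finite $\js$-stable algebras. This is false: Proposition \ref{index} gives a separable nuclear counterexample, in which the obstruction is an index map. Nowhere scatteredness cannot be omitted either (Remark \ref{interval}). We do not settle whether $\sigma$ is always a genuine homotopy equivalence under the hypotheses of Theorem I.

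Some of the ideas have precedents. Tikuisis described Cuntz classes in certain algebras $C(X,D)$ by ranks together with projections over the sets where the class is compact (\cite{Tikuisis}). Robert and Tikuisis met phenomena of $\limone$ type for Hilbert modules over commutative algebras (\cite{RT}). The use of unimodular columns to compute homotopy groups follows Rieffel and Thomsen (\cite{Rieffel2}, \cite{Thomsen}).

\section{Preliminaries}

Background on Cuntz comparison can be found in \cite{GP}. Ideals are closed, and two-sided unless stated otherwise. We write $\tilde A$ for $A$ with a new unit adjoined, $\Her(a)=\overline{aAa}$, and $|x|^2=x^*x$, also for columns $x$. For a C$^*$-algebra $C$, let $G(C)$ be the group of invertible elements in $1+C$, and $G_0(C)$ its identity component. Weakly contractible spaces are nonempty by convention.

Both hypotheses of Theorem I pass to hereditary subalgebras, quotients and stabilizations. If $C$ has stable rank one, then $G(C)$ is dense in $1+C$, all projections in $C\otimes\K$ are finite, and unitaries lift from quotients of $\tilde C$. We also need the following two results. The first is \cite[Theorem 3]{CEI}. The second is the Global Glimm Property; see \cite[Theorem 3.6 and Section 7]{TVglimm}, which builds on \cite[Section 9]{APRT}.

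\begin{prop}\label{known}
Let $A$ have stable rank one.
\begin{enumerate}[(i)]
\item If $a\precsim b$ in $A_+$, then $a=x^*x$ for some $x\in\overline{bA}$.
\item If $A$ is nowhere scattered, $c\in A_+$, $\gamma>0$ and $k\ge1$, then there is a $*$-homomorphism $C_0((0,1],M_k)\to\Her(c)$ whose image generates an ideal containing $(c-\gamma)_+$.
\end{enumerate}
\end{prop}

Next come three topological facts. For $O\subset Y\times V$, a \emph{selection} is a continuous map $f$ with $f(t)$ in the slice $O_t=\{v:(t,v)\in O\}$ for each $t$.

\begin{prop}\label{select}
Let $O$ be an open subset of a product $Y\times V$.
\begin{enumerate}[(i)]
\item If $Y$ is a CW complex and all slices are weakly contractible, then every selection on a subcomplex extends to $Y$.
\item If $Y=[0,1]$ and all slices are nonempty and path-connected, then a selection exists.
\item If $\ell$ is a continuous affine map of Banach spaces with dense range, and $F$ is open and weakly contractible, then so is $\ell^{-1}(F)$.
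\end{enumerate}
\end{prop}
\begin{proof}
(i) As $O$ is open, $O\to Y$ is a Serre microfibration. A Serre microfibration with weakly contractible fibres is a Serre fibration (\cite[Lemma 2.2]{Weiss}), so sections extend cell by cell.

(ii) Divide $[0,1]$ into closed intervals admitting constant selections. At each division point join the two constants by a path in the slice. By compactness this path lies in all nearby slices, so it can be traversed during a short time interval.

(iii) A sphere in $\ell^{-1}(F)$ may be assumed piecewise affine. Its image bounds a disc in $F$, which may be taken piecewise affine with vertices in the range of $\ell$. Now lift the interior vertices.
\end{proof}

The next lemma shows that $\sigma$ is well defined and continuous (compare \cite[Proposition 2.8]{OT1}).

\begin{lem}\label{support}
Let $p$ be a finite projection in a C$^*$-algebra. Each $b\in S_p$ has a neighbourhood in $S_p$ on which the spectra miss a fixed interval $(0,\ep)$. The support projection of $b$ is Murray--von Neumann equivalent to $p$ and depends continuously on $b$.
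\end{lem}
\begin{proof}
Choose $\ep>0$ with $p\precsim(b-2\ep)_+$. If $b'\in S_p$ and $\|b'-b\|<\ep$, then $p\precsim(b'-\ep)_+$, so $p\oplus b'(\ep-b')_+\precsim b'\precsim p$. Finiteness forces $b'(\ep-b')_+=0$ (\cite[Lemma 3.1]{KR}). The support of $b'$ is therefore $\min(1,b'/\ep)$. This projection and $p$ are each equivalent to a subprojection of the other, so they are equivalent by finiteness.
\end{proof}

For $y\in\tilde A_+$ define
\[
\Omega(y)=\{x\in\tilde A: |x|^2+y\text{ is invertible}\},\qquad N_y=\overline{\tilde Ay}.
\]
A sum $\sum_i|x_i|^2+y$ is invertible exactly when no state vanishes on it, that is, when the $x_i$ and $y$ generate $\tilde A$ as a closed left ideal. Hence the open set $\Omega(y)$ is invariant under left multiplication by invertibles and under translation by $N_y$. We now describe the orbits.

\begin{lem}\label{orbit}
Let $R$ be a closed right ideal and $J$ an ideal in a C$^*$-algebra $A$. Let $y\in\tilde A_+$ and $x_0\in R\cap\Omega(y)$. Put
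\[
C=R\cap R^*\cap J,\quad M=R\cap J\cap N_y,\quad F=\bigl(x_0+(R\cap J)\bigr)\cap\Omega(y),
\]
and let $\Gamma=M\rtimes G(C)$ act on $F$ by $x\mapsto gx+m$.
\begin{enumerate}[(i)]
\item The orbit maps have continuous local sections. If $x_1$ lies in the path component of $x_0$ in $F$, then $gx_0-x_1\in N_y$ for some $g\in G_0(C)$.
\item If $A$ has stable rank one, then $F$ is dense in $x_0+(R\cap J)$ and the action is transitive.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha=(|x_0|^2+y)^{-1}x_0^*$, so that $\alpha\in R^*$ and $1-\alpha x_0\in N_y$. Every $x\in x_0+(R\cap J)$ equals $g_xx_0+m_x$, where
\[
g_x=1+(x-x_0)\alpha\in1+C,\qquad m_x=(x-x_0)(1-\alpha x_0)\in M.
\]
For $x$ near $x_0$ we have $g_x\in G_0(C)$. The same applies at every point of $F$, so the orbits of $M\rtimes G_0(C)$ are open, and (i) follows. In stable rank one every $g_x$ is a limit of elements of $G(C)$. Each $\Gamma$-orbit is then dense in $x_0+(R\cap J)$ as well as open, which gives (ii).
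\end{proof}

With a second entry available, density can be upgraded to density of families with any number of parameters.

\begin{lem}\label{general}
Let $A$ be nowhere scattered with stable rank one. Let $c\in A_+$ and $\gamma>0$, and let $R$ be a closed right ideal contained in the ideal generated by $(c-\gamma)_+$. Let $x_0\in\tilde A$ and $y\in\tilde A_+$ be such that $\Omega(y)\cap(x_0+R)$ is dense in $x_0+R$. Given continuous maps $x:[0,1]^k\to x_0+R$ and $z:[0,1]^k\to A$, there are arbitrarily small continuous maps $u:[0,1]^k\to R$ and $w:[0,1]^k\to\overline{cA}$ such that $|x+u|^2+|z+w|^2+y$ is everywhere invertible.
\end{lem}
\begin{proof}
Apply Proposition \ref{known}(ii) to $c$ and $\gamma/2$, and cut down the diagonal generators of the cone. This gives $s_1,\dots,s_k\in\Her(c)_+$ that all generate the same ideal, which contains $R$. It also gives pairwise orthogonal positive contractions $e_i$ with $e_is_i=s_i$. We prove the following by induction on $l\le k$.

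\smallskip
\noindent$(*_l)$ \emph{Given continuous maps $x:[0,1]^l\to x_0+R$ and $z_1,\dots,z_l:[0,1]^l\to A$, there are arbitrarily small continuous maps $u$ into $R$ and $w_i$ into $\overline{s_iA}$ such that $|x+u|^2+\sum_{i\le l}|z_i+w_i|^2+y$ is invertible.}
\smallskip

The lemma follows from $(*_k)$ with $z_i=e_iz$ and $w=\sum_i w_i$, because then $z_i+w_i=e_i(z+w)$. Statement $(*_0)$ is the hypothesis.

Assume $(*_{l-1})$. Consider the Banach spaces
\[
V=C\bigl([0,1]^{l-1},R\times\overline{s_1A}\times\dots\times\overline{s_{l-1}A}\bigr),\qquad W=C\bigl([0,1]^{l-1},\overline{s_lA}\bigr),
\]
viewing elements of $V$ as columns. Let $B_V$ and $B_W$ be their open balls of a given radius about $0$. For $t\in[0,1]$, let $\xi$ and $\zeta$ be the restrictions of $(x,z_1,\dots,z_{l-1})$ and $z_l$ to $[0,1]^{l-1}\times\{t\}$, and put
\[
O_t=\{(u,w)\in B_V\times B_W: |\xi+u|^2+|\zeta+w|^2+y\text{ is invertible}\}.
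\]
These are the slices of an open set. By Proposition \ref{select}(ii), it suffices to show that each $O_t$ is nonempty and connected. The set $D$ of $u\in B_V$ for which $|\xi+u|^2+y$ is invertible is open, and it is dense by $(*_{l-1})$. Also $D\times B_W\subset O_t$, so $O_t$ is nonempty.

Let $E$ be a component of $O_t$, and let $P$ be its image in $B_V$, an open set. Call $d\in V$ a \emph{step} if $d=v(\zeta+w)$ for some $v\in V$ and $w\in B_W$. Suppose that $u\in P\cap D$ and $u+d\in B_V$. Then $\{u\}\times B_W\subset E$. The segment from $(u,w)$ to $(u+d,w)$ lies in $O_t$, since adding left multiples of $\zeta+w$ to the other entries does not change the left ideal they all generate. So $u+d\in P$. Passing to the closure $\overline P$ in $B_V$, we get
\[
u\in\overline P,\quad u+d\in B_V\quad\Longrightarrow\quad u+d\in\overline P .
\]
The same implication holds for a sum of steps $d_1+\dots+d_m$: run $N$ times through the steps $d_1/N,\dots,d_m/N$, with $N$ so large that we stay in $B_V$.

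The span of the steps contains all products $vw$ with $v\in V$ and $w\in W$. It is therefore dense in $V$, as the ideal generated by $s_l$ contains $R$ and every $s_i$. Thus $P$ is dense in $B_V$. The images of any two components now share a point of $D$, so the components coincide.
\end{proof}

A first consequence is K-stability. For $\js$-stable algebras this is due to Jiang and Hua (\cite{Jiang}, \cite{Hua}), and a version for pure algebras is announced in \cite{SV}. We give a proof in the generality we need.

\begin{prop}\label{Kstable}
If $C$ is nowhere scattered with stable rank one, then the natural map $\pi_k(G(C))\to K_{k+1}(C)$ is an isomorphism for all $k\ge0$. Consequently $G(T)\to G(C)$ is a weak homotopy equivalence for every full hereditary subalgebra $T\subset C$.
\end{prop}
\begin{proof}
Let $n\ge2$, let $e$ be the column $(1,0,\dots,0)$, and let $L$ be the open set of $\xi\in e+C^n$ with $|\xi|^2$ invertible. After a small perturbation, the first entry of a map $[0,1]^k\to e+C^n$ takes values in $1+R$, where $R$ is the ideal generated by some $(c-\gamma)_+$. Apply Lemma \ref{general}, with $x_0=1$ and $y=0$, to the first two entries. It shows that maps into $L$ are dense among all maps $[0,1]^k\to e+C^n$. Hence $L$ is weakly contractible.

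The orbit map of $G(M_n(C))$ at $\xi_0\in L$ has the local section $\xi\mapsto1+(\xi-\xi_0)|\xi_0|^{-2}\xi_0^*$. As $L$ is connected, $g\mapsto ge$ is a principal bundle over $L$. Its fibre consists of block triangular matrices and deformation retracts onto $G(M_{n-1}(C))$. So every inclusion $G(M_{n-1}(C))\to G(M_n(C))$ is a weak equivalence, and Bott periodicity gives the first claim. The second follows from Morita invariance of K-theory.
\end{proof}

The last preliminary result provides the slices to which Proposition \ref{select}(i) will be applied.

\begin{prop}\label{fibre}
Let $A$ be nowhere scattered with stable rank one, and let $R,J,y,x_0$ be as in Lemma \ref{orbit}. Suppose that $J$ is generated by a positive element $c\in R$ with $cx_0\in N_y$. If $x\in R$ and $|x|^2+y$ is invertible modulo $J$, then $\bigl(x+(R\cap J)\bigr)\cap\Omega(y)$ is weakly contractible.
\end{prop}
\begin{proof}
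We first reduce to $x=x_0$. Let $\beta\in\tilde A$ invert $|x|^2+y$ modulo $J$. By Lemma \ref{orbit}(ii), applied with the ideal $A$, there is $x'\in R\cap\Omega(y)$ so close to $x$ that $g=1+(x'-x)\beta x^*$ is invertible. Then
\[
x_1=g^{-1}\bigl(x'-(x'-x)\beta y\bigr)
\]
lies in $R\cap\Omega(y)$ and equals $x$ modulo $J$. By the same lemma, some element of $(R\cap N_y)\rtimes G(R\cap R^*)$ sends $x_0$ to $x_1$. It maps $F$ homeomorphically onto the set in the statement.

By Lemma \ref{orbit}, the orbit map $\Gamma\to F$ at $x_0$ is a principal bundle. The homotopy equivalence $\Gamma\to G(C)$ identifies its fibre with
\[
H=G(C)\cap(1+\Lambda),\qquad\Lambda=\{d\in C:dx_0\in N_y\}.
\]
So we must show that $H\to G(C)$ is a weak equivalence. The set $\Lambda$ is a closed left ideal of $C$. The hereditary subalgebra $T=\Lambda\cap\Lambda^*$ contains $c$, so it is full in $C$. By Proposition \ref{Kstable}, it remains to show that $G(T)\to H$ is a weak equivalence.

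Given a compact subset of $H$, choose $e$ from an approximate unit of $T$ so that $\|d(1-e)\|<\|(1+d)^{-1}\|^{-1}$ for all $1+d$ in that subset. For $\lambda\in[0,1]$ put $e_\lambda=1-\lambda(1-e)$. Then $1+de_\lambda$ is invertible, and hence so is $1+e_\lambda d$. This homotopy moves the compact set into $G(T)$ within $H$, and points of $G(T)$ stay in $G(T)$. The claim follows.
\end{proof}

\section{Proof of the Main Theorem}

We recall the statement.

\begin{mainthm}
Let $A$ be a nowhere scattered C$^*$-algebra of stable rank one. For every $a\in A_+$, the map $\sigma:S_a\to\proj_a$ is a weak homotopy equivalence. If $a$ is soft, then $S_a$ is contractible. The same holds for $\langle a\rangle$ when $a\in(A\otimes\K)_+$, with $\proj_a$ formed in $A\otimes\K$.
\end{mainthm}

The assertions about $\langle a\rangle$ are those about $S_a$ for the algebra $A\otimes\K$, so we treat only $S_a$. Put
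\[
a_n=(a-\tfrac1n)_+,\qquad y_n=(\tfrac1n-a)_+\in\tilde A.
\]
Then $a_ny_n=0$ and $y_{n+1}\le y_n$, the element $ay_n$ generates $I_n$, and $\varphi_n(y_n)=\frac1n(1-p_n)$.

Let $Y$ be a closed disc of dimension $k\ge0$. Let $b:\partial Y\to S_a$ and $q=(q_n):Y\to\proj_a$ be continuous, with $q|_{\partial Y}=\sigma b$. To prove that $\sigma$ is a weak equivalence, it suffices to extend $b$ to a map $Y\to S_a$ whose composite with $\sigma$ is homotopic to $q$ relative to $\partial Y$. We do this in the next two subsections.

\subsection{Lifting at Each Level}
We first choose $v_n\in C(Y,A_n)$ with
\[
v_n^*v_n=p_n,\qquad v_nv_n^*=q_n,
\]
and such that $v_{n+1}$ maps to $v_n$. Since $Y$ is compact and contractible, these equations can be solved for each $n$ separately. The image of $v_{n+1}$ then differs from $v_n$ by a unitary in $C(Y,Q_n)$. That unitary is homotopic to a constant one, so it lifts to a unitary in $C(Y,Q_{n+1})$, which we use to correct $v_{n+1}$.

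Let $R_t=\overline{b(t)A}$ for $t\in\partial Y$, and $R_t=A$ for other $t\in Y$. In $\mathcal A=C(Y,A)$ consider the ideal $\mathcal I_n=C(Y,I_n)$ and the closed right ideal
\[
\mathcal R=\{x\in\mathcal A:x(t)\in R_t\text{ for all }t\}.
\]
Regard $a$, $a_n$ and $y_n$ as constant functions. We claim that
\[
F_n=\{x\in\mathcal R\cap\Omega(y_n):\varphi_n(x)=v_n\}
\]
is nonempty and path-connected.

Fix $t\in Y$. By Proposition \ref{known}(i), there is $x_0\in R_t$ with $x_0^*x_0=a$, and so $x_0\in\Omega(y_n)$. The element $c=x_0y_nx_0^*\in R_t$ generates $I_n$, and $cx_0=x_0ay_n\in N_{y_n}$. Thus Proposition \ref{fibre} applies to every $x\in R_t$ that lifts $v_n(t)$.

Define $r:Y\to\tilde A_+$ by $r(\lambda t)=\lambda b(t)+(1-\lambda)1$ for $t\in\partial Y$ and $\lambda\in[0,1]$, with $r=1$ if $k=0$. Then $r(t)I_n$ is dense in $R_t\cap I_n$ for every $t\in Y$. By Proposition \ref{select}(iii), the set
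\begin{equation}\label{slice}
\{j\in I_n:x+r(t)j\in\Omega(y_n)\}
\end{equation}
is weakly contractible whenever $x\in R_t$ lifts $v_n(t)$.

Now $v_n$ has a lift in $\mathcal R$. Indeed, let $w\in\mathcal A$ be any lift. By Lemma \ref{support} and compactness, $q_n=\varphi_n(f(b))$ on $\partial Y$ for a continuous function $f$ with $f(0)=0$. Extend $f(b)w-w:\partial Y\to I_n$ radially to $Y$ and add it to $w$.

Apply Proposition \ref{select}(i) to the sets \eqref{slice} along this lift. This produces an element of $F_n$. Given $x,x'\in F_n$, apply the same proposition over $Y\times[0,1]$ along $(1-\lambda)x+\lambda x'$, with $j=0$ on $Y\times\{0,1\}$. This produces a path from $x$ to $x'$ in $F_n$, and the claim is proved.

\subsection{Assembling the Lifts}
Choose $z_n\in F_n$ for each $n$. Since $F_{n+1}\subset F_n$, Lemma \ref{orbit}(i), applied in $\mathcal A$, gives
\[
g_n\in G_0(\mathcal R\cap\mathcal R^*\cap\mathcal I_n)\quad\text{with}\quad g_nz_{n+1}-z_n\in N_{y_n}.
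\]
Put $x_n=g_1\cdots g_{n-1}z_n\in\mathcal R\cap\Omega(y_n)$. Then $x_{n+1}-x_n\in N_{y_n}$, so $x_ma_n=x_na_n$ whenever $m\ge n$. Choose $\delta_n>0$ with $\sum_n\delta_n(1+\|x_n\|)<\infty$, and set
\[
x=\sum_n\delta_nx_na_n\in\mathcal R,\qquad h=\sum_n\delta_na_n.
\]
Comparing terms gives
\begin{equation}\label{glue}
xa_m=x_mha_m\qquad(m\ge1).
\end{equation}

For each $t$ we have $x(t)\in\overline{Aa}$, so $|x(t)|^2\precsim a$. On the other hand, \eqref{glue} and $y_ma_m=0$ give
\[
a_m|x|^2a_m=a_mh\,(|x_m|^2+y_m)\,ha_m .
\]
This dominates a positive multiple of $(ha_m)^2\sim a_m$. Hence $a_m\precsim|x(t)|^2$ for all $m$, and $xx^*$ maps $Y$ into $S_a$.

For $t\in\partial Y$ we have $x(t)x(t)^*\in\Her(b(t))$. The segment from $x(t)x(t)^*$ to $b(t)$ therefore lies in $S_a$, as in \cite[Lemma 2.2]{OT2}. The map $\sigma$ is constant along it, because a subprojection of $q_n(t)$ that is equivalent to $q_n(t)$ must equal $q_n(t)$. Attaching these segments in a collar turns $xx^*$ into an extension of $b$. It remains to show that $\sigma(xx^*)$ is homotopic to $q$ relative to $\partial Y$.

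Choose paths $g_n^\lambda$ in $G(\mathcal R\cap\mathcal R^*\cap\mathcal I_n)$ from $g_n^0=1$ to $g_n^1=g_n$. Put
\[
v_n^\lambda=\varphi_n(g_1^\lambda\cdots g_{n-1}^\lambda)\,v_n,\qquad q_n^\lambda=v_n^\lambda\,|v_n^\lambda|^{-2}\,(v_n^\lambda)^*,
\]
with the inverse taken in $C(Y,Q_n)$. Since $\varphi_n(g_n^\lambda)=1$, the projections $q_n^\lambda$ are compatible as $n$ varies. They define a homotopy of maps $Y\to\proj_a$ starting at $q$. On $\partial Y$ we have $q_n^\lambda\le q_n$, so the homotopy is constant there.

Finally, $\varphi_n(a_{n+1})$ and $\varphi_n(h)$ are invertible in $Q_n$. Taking $m=n+1$ in \eqref{glue} gives $\varphi_n(x)=v_n^1\varphi_n(h)$. The support of $\varphi_n(xx^*)$ is therefore $q_n^1$, and the homotopy ends at $\sigma(xx^*)$. So $\sigma$ is a weak homotopy equivalence.

\subsection{Soft Classes}
Suppose that $a$ is soft, so that every $I_n$ is the ideal generated by $a$. Then $\proj_a$ is a point and $S_a$ is weakly contractible. To obtain an actual contraction, we approximate positive elements continuously by elements of $S_a$.

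Let $R=\overline{aA}$, and let $y\in\tilde A_+$ satisfy $R\cap\Omega(y)\ne\emptyset$. For all large $n$ there is $x_0\in\overline{a_nA}\cap\Omega(y)$. Since $ay_nx_0=0$, Proposition \ref{fibre} with $c=ay_n$ shows that $R\cap\Omega(y)$ is weakly contractible.

Moreover, every map $x:[0,1]^k\to R$ can be approximated by maps into $R\cap\Omega(y)$. To see this, assume that $x$ takes values in $\overline{a_nA}$ with $n$ large. In this right ideal $\Omega(y)$ is dense, by Lemma \ref{orbit}(ii). By softness, $a_n$ lies in the ideal generated by $(ay_n-\gamma)_+$ for some $\gamma>0$. Apply Lemma \ref{general} with $c=ay_n$ and $z=0$. As $(x+u)^*w=0$, the map $x+u+w$ takes values in $\Omega(y)$.

Let $X=R\cap\bigcap_m\Omega(y_m)$, which contains $a^{1/2}$. For $x\in X$ we have $a_m\precsim|x|^2\precsim a$ for all $m$, so $|x|^2\sim a$. Fix a map from the boundary of a cube into $X$, and consider the complete metric space of its extensions into $R$. For each $m$, the extensions with values in $\Omega(y_m)$ form an open set. This set is dense: use the previous paragraph, and cut off the perturbation near the boundary. By Baire's theorem, the extensions into $X$ are dense. It follows that
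\begin{equation}\label{softslice}
X\cap\Omega(y)\text{ is weakly contractible whenever }R\cap\Omega(y)\ne\emptyset.
\end{equation}

Now let $\mathcal O=\{(b,\ep)\in A_+\times\mathbb R:\dist(b,S_a)<\ep\}$, with distances measured in the norm $\|b\|+|\ep|$. For $(b,\ep)\in\mathcal O$ there is $x\in a^{1/2}A$ with $\|b-|x|^2\|<\ep$. Then $|x|^2+(\ep-b)_+\ge|x|^2+\ep-b$ is invertible, so $R\cap\Omega((\ep-b)_+)\ne\emptyset$.

The set $\mathcal O$ is relatively open in a convex set. The nerve $K$ of a sufficiently fine locally finite open cover therefore gives continuous maps $\kappa:\mathcal O\to K$ and $\theta:K\to\mathcal O$ such that $\theta\kappa$ moves each $(b,\ep)$ by less than $\ep$. Here $\kappa$ comes from a partition of unity and $\theta$ is affine on simplices. Write $\theta=(b',\ep')$, and on $K$ put
\[
y=(\ep'-b')_+,\qquad d=(b'-\ep')_+^{1/2}.
\]
By \eqref{softslice} and Proposition \ref{select}(i), there is a continuous map $x:K\to X$ with $|x|^2+y$ invertible. Let $\alpha=(|x|^2+y)^{-1}x^*$. Since $yd=0$, we have $\alpha xd=d$. Consider
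\[
c_\mu=(d+\mu)\,x^*(|\alpha|^2+\mu)\,x\,(d+\mu).
\]
Then $c_0=d^2$, while $c_\mu\sim|x|^2\sim a$ for $\mu>0$. For $\mu\le1$, the norm $\|c_\mu-c_0\|$ is at most $\mu$ times a continuous function on $K$. So there is a continuous function $\mu>0$ on $K$ with $\|c_\mu-b'\|\le2\ep'$. The map $\rho=c_\mu\circ\kappa:\mathcal O\to S_a$ is continuous and satisfies
\[
\|\rho(b,\ep)-b\|\le4\ep.
\]
For $b\in S_a$ and $0<\lambda<1$, put $b_\lambda=(1-\lambda)b+\lambda a$ and
\[
H(b,\lambda)=\rho\bigl(b_\lambda,\ \dist(b_\lambda,S_a)+\lambda(1-\lambda)\bigr).
\]
By the estimate on $\rho$, setting $H(b,0)=b$ and $H(b,1)=a$ extends $H$ continuously. This contracts $S_a$ and completes the proof of Theorem I. \qed

\subsection{The Homotopy Groups}
\begin{proof}[Proof of Corollary \ref{groups}]
Fix $n$, write $p=p_n$, and let $J$ be the ideal of $A_n$ generated by $pA_n(1-p)$. The corners $C_n=pJp$ and $C_n'=(1-p)J(1-p)$ are both full in $J$. Since $p$ is central modulo $J$, its path component in $\proj_n$ lies in $p+J$.

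Let $U(J)$ be the group of unitaries in $1+J$, a deformation retract of $G(J)$. The map $u\mapsto upu^*$ on $U(J)$ has a local section, which sends a projection $q\in p+J$ near $p$ to the unitary part of $qp+(1-q)(1-p)$. It is therefore a principal bundle with fibre $U(C_n)\times U(C_n')$, whose base is open and closed among the projections in $p+J$. By Proposition \ref{Kstable}, each of $U(C_n)$ and $U(C_n')$ includes into $U(J)$ as a weak equivalence. The long exact sequence gives
\[
\pi_k(\proj_n,p_n)\cong\pi_{k-1}(U(C_n))\cong K_k(C_n)\qquad(k\ge1),
\]
naturally in $n$. Also, $\proj_n$ is path-connected, since equivalent projections are homotopic in stable rank one (\cite{Brown}).

The maps $\proj_{n+1}\to\proj_n$ are Serre fibrations, because a homotopy of projections is implemented by a path of unitaries starting at $1$, and such paths lift. So we have the Milnor sequences (\cite[IX.3.1]{BK})
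\[
0\to\limone\pi_{k+1}(\proj_n)\to\pi_k(\proj_a)\to\varprojlim\pi_k(\proj_n)\to0,
\]
of pointed sets when $k=0$. The maps $C_{n+1}\to C_n$ are onto, and by stable rank one they are onto on $K_1$. Thus $\limone K_1(C_n)=0$, and Theorem I gives the statements about $S_a$.

If $A$ is stable, then $p_n$ is equivalent to a projection orthogonal to it, so $C_n=Q_n$. If $a$ is not soft, stable finiteness shows that $([p_n])_n$ is a nonzero element of $\varprojlim K_0(Q_n)\cong\pi_2(\langle a\rangle)$. Together with Theorem I, this gives the final equivalences.
\end{proof}

\section{Examples}

The first example shows that the $\limone$ term is needed. The other two show that neither hypothesis of Theorem I can be removed.

\begin{remark}\label{lim1}
Let $\ell_1,\ell_2,\dots$ be the primes, and let $D_n=\bigotimes_{i\ge n}M_{\ell_i}$, so that $D_1\supset D_2\supset\cdots$. Put
\[
A=\{f\in C_0([1,\infty),D_1):f(t)\in D_n\text{ whenever }t\ge n\},\qquad a(t)=1/t.
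\]
Then $A$ is an extension of $\bigoplus_n D_n$ by $\bigoplus_n C_0((n,n+1),D_n)$ with zero index map. So it is nowhere scattered and has stable rank one (\cite[Proposition 4]{LR}).

The algebra $Q_n$ is the restriction of $A$ to $[1,n]$, and evaluation at $n$ is a homotopy equivalence $Q_n\to D_n$. Hence $K_1(Q_n)=0$, and the groups $G_n=K_0(Q_n)$ form a decreasing sequence in $\mathbb Q$ with $\bigcap_n G_n=\Z$ and $G_1/G_n\cong\bigoplus_{i<n}\Z/\ell_i$. Since $\limone G_n$ is the cokernel of $G_1\to\varprojlim G_1/G_n$, we obtain, for $k\ge1$,
\[
\pi_k(\langle a\rangle)\cong
\begin{cases}
\Z,&k\text{ even},\\
\prod_i(\Z/\ell_i)\big/\bigoplus_i(\Z/\ell_i),&k\text{ odd}.
\end{cases}
\]
The odd groups are uncountable, and their elements vanish in every $\proj_n$.
\end{remark}

\begin{remark}\label{interval}
The algebra $C[0,1]\otimes\K$ has stable rank one. For $a(t)=\operatorname{diag}(1,t)$, the quotient $A_n$ is the restriction to $\{0\}\cup[\frac1n,1]$. A nontrivial rank two bundle $E$ over $S^4$ defines a map $S^4\to\proj_a$: use a constant rank one projection at $t=0$ and a classifying map of $E$ at all $t>0$.

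Suppose that this map were homotopic to $\sigma b$ for some $b:S^4\to\langle a\rangle$. Then the range bundle of $b$ at each $t>0$ would be isomorphic to $E$. For small $t$ the two nonzero eigenvalues of $b$ are everywhere distinct, so $E$ would split into line bundles and hence be trivial. Thus $\sigma$ is not onto on $\pi_4$.
\end{remark}

\begin{prop}\label{index}
There are a unital, separable, nuclear, stably finite and $\js$-stable C$^*$-algebra $A$ and an element $a\in(A\otimes\K)_+$ such that $\sigma:\langle a\rangle\to\proj_a$ is defined but is not onto on $\pi_1$.
\end{prop}
\begin{proof}
Let $S$ be the unilateral shift, let $E$ be generated by $S\oplus S^*$ and $\K\oplus\K$, and put $A=E\otimes\js$. The ideal $J=(\K\oplus\K)\otimes\js\otimes\K$ of $A\otimes\K$ has quotient $C(\mathbb T)\otimes\js\otimes\K$. We have $K_0(J)=\Z^2$ with its usual order, and the index map has image $\Z(1,-1)$. An isometry in a matrix algebra over $A$ is unitary modulo $J$, so its defect projection has a positive class in $\Z(1,-1)$. That class is zero, and so $A$ is stably finite.

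Let $e\in J$ be a projection of class $(1,1)$. Using a copy of $C_0((0,1],M_3)$ in $\js$, choose $s\in J_+$ whose two components have spectrum $[0,1]$, and such that $s\oplus s\oplus s=z^*z$ with $zz^*\in eJe$. Put $P_0=1_A\oplus0$ and $a=1_A\oplus s$. Then $I_n=J$ for all $n$, and $\sigma$ is defined by Lemma \ref{support}.

For projections $P$ and $P'$ that agree modulo $J$, let $[P:P']\in K_0(J)$ be their relative class. It is additive and invariant under homotopy of pairs. By a rotation homotopy in $2\times2$ matrices, it is also invariant under the isomorphisms $\Her(x^*x)\to\Her(xx^*)$ given by polar decomposition.

Call a projection \emph{admissible} for $b\in\langle a\rangle$ if it lies in $\Her(b)$ and is equivalent to $P_0$. By finiteness, such a projection lifts $\sigma(b)$. Admissible projections exist and can be chosen continuously near any given $b$. Indeed, choose $w=wP_0$ with $w^*bw=P_0$, and for $b'$ near $b$ take the range projection of $(b')^{1/2}w$.

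We claim that $[P:P']=0$ whenever $P$ and $P'$ are admissible for the same $b$. After a small homotopy, both lie in some $\Her((b-\ep)_+)$, and a polar decomposition moves this algebra into $\Her(a)$. So we may assume that $b=a$ and, by additivity, that $P'=P_0$. As $P$ and $P_0$ are equivalent, $[P:P_0]=(m,-m)$ for some $m\in\Z$. The polar decomposition of $1_{M_3(A)}\oplus z$ moves $P\oplus P\oplus P$ under $1_{M_3(A)}\oplus e$ and fixes $1_{M_3(A)}$. Hence $3(m,-m)\le(1,1)$, so $m=0$.

By the definition of the index map, there is a path of projections $P_t$ starting at $P_0$ such that $P_1-P_0\in J$ and $[P_1:P_0]=(1,-1)$. Its image modulo $J$ is a loop in $\proj_a$. Suppose that this loop is homotopic to $\sigma(b_t)$, where $b_t$ is a loop in $\langle a\rangle$ based at $a$. After lifting the homotopy, we may assume that $P_t$ lifts $\sigma(b_t)$. Let $\nu(t)=[P_t:P]$, where $P$ is any projection admissible for $b_t$. By the two preceding paragraphs, $\nu$ is well defined and locally constant. But $\nu(0)=0$ and $\nu(1)=(1,-1)$, a contradiction.
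\end{proof}

\end{document}
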